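\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathscr A}
\newcommand{\BS}{\mathfrak S}
\newcommand{\bb}{\mathfrak B}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\lam}{\lambda}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bI}{\mathbf I}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\UD}{UD}
\DeclareMathOperator{\SpT}{SpT}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}

\begin{document}

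\title[A short proof of type $C$ Schur--Weyl duality]
{Antisymmetrizers, symplectic tableaux and integral type $C$ Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu proved that the specialized Birman--Murakami--Wenzl algebra and Lusztig's
form of the quantized enveloping algebra of $\fsp_{2m}$ act on $n$-tensor space
as each other's full centralizers, over every commutative
$\Z[q,q^{-1}]$-algebra. We give a short and elementary proof. Both halves of the
duality come from one lemma of linear algebra, whose hypotheses are checked with
antisymmetrizers, two leading term arguments and a classical count of tableaux.
We use no canonical bases, tilting modules or quantized coordinate algebras, and
no basis of either algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix positive integers $m$ and $n$. Write $\A=\Z[q,q^{-1}]$, let $K$ be a
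commutative $\A$-algebra, and let $\zeta\in K$ be the image of $q$. In type $A$,
the Kostant form of the enveloping algebra of $\mathfrak{gl}_m$ and the group
algebra $K\BS_n$ act on $(K^m)^{\otimes n}$, and the image of each is the
centralizer of the other (\cite{CL}, \cite{dCP}). Jimbo \cite{Ji} found the
quantized statement, in which the Hecke algebra replaces $K\BS_n$. It too is
valid for all $K$ (\cite{BLM}, \cite{Du}, \cite{DPS}).

In type $C$ the partner of the symplectic group is the Brauer algebra. This
duality is due to Brauer \cite{Br} over $\C$, and was extended to all infinite
fields in \cite{dCP}, \cite{DDH} and \cite{Oe1}. For its quantization, let $V_K$
be the natural module, of rank $2m$, for Lusztig's form $\U_K(\fsp_{2m})$. Let
$\bb_n(-\zeta^{2m+1},\zeta)$ be the specialized Birman--Murakami--Wenzl (BMW)
algebra over $K$. There are two commuting representations
$$
\psi_C:\U_K(\fsp_{2m})\to\End_K\bigl(V_K^{\otimes n}\bigr),\quad
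\varphi_C:\bb_n(-\zeta^{2m+1},\zeta)^{\rm op}\to\End_K\bigl(V_K^{\otimes n}\bigr),
$$
which we write down in Section 2. The duality over $\Q(q)$ can be found in
\cite[10.2]{CP}. Hu established it in general.

\begin{thm}[{\cite[Theorem 1.4]{Hu}}]\label{main1}
Over every commutative $\A$-algebra $K$, the image of $\psi_C$ is
$\End_{\bb_n(-\zeta^{2m+1},\zeta)}\bigl(V_K^{\otimes n}\bigr)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Hu}}]\label{main2}
Over every commutative $\A$-algebra $K$, the image of $\varphi_C$ is
$\End_{\U_K(\fsp_{2m})}\bigl(V_K^{\otimes n}\bigr)$.
\end{thm}

In \cite{Hu} the two theorems have separate proofs. The first starts from
Oehms's bideterminant basis \cite{Oe2} and identifies two integral quantized
coordinate algebras by means of global crystal bases. The second uses tilting
modules and a computation with Enyang's basis of the BMW algebra when $m\geq n$,
and then Lusztig's based modules to reach $m<n$. Later, Hu and Xiao \cite{HX}
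showed that a faithful tilting module over a quasi-hereditary algebra with a
simple preserving duality has the double centralizer property. Their result
leaves its hypotheses to be verified, and it does not identify the centralizer
with the image of the BMW algebra. We know of no complete proof of the two
theorems other than Hu's, on which recent work such as \cite{WX} still relies.

Our aim is to prove both theorems by one elementary argument. Suppose first that
$K$ is a field, and let $S$ and $B$ be the images of $\psi_C$ and $\varphi_C$.
To each dominant weight $\lam$ of $V_K^{\otimes n}$ we attach the weight
projection $P_\lam\in S$ and a product $Y_\lam\in B$ of contractions and
antisymmetrizers. Then $Y_\lam P_\mu=0$ for $\mu>\lam$, while $Y_\lam P_\lam$
has rank one, with image $Kz_\lam$ say. Lemma \ref{criterion} shows that $S$ and
$B$ are mutual centralizers as soon as
$$
\sum_\lam \dim Sz_\lam\cdot\dim Bz_\lam\ \geq\ (2m)^n .
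$$
So we need only \emph{lower} bounds for the dimensions of two cyclic modules,
and these are read off from leading terms. A comparison of ranks then takes us
from fields to rings. The cases $m\geq n$ and $m<n$ are treated together.

We quote three things: that the two actions exist and commute, two standard
formulae in Lusztig's form, and Berele's enumerative identity (\ref{count}).
Everything else is proved here, including the semisimple case of the duality.
The comparison of coordinate algebras, a byproduct in \cite{Hu}, is not needed
and is not reproved.

Several ingredients have antecedents. The rank one property extends the
classical lemma on Young symmetrizers (see \cite{DJ} for Hecke algebras).
Maximal vectors such as $z_\lam$, and the associated filtrations of tensor
space, are familiar; compare \cite{Hu2} and \cite{WX}, where the duality is an
input. The layer by layer argument in Lemma \ref{criterion} is in the spirit of
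the cellular bases of \cite{AST}. The bound for $Bz_\lam$ adapts the path by
path constructions of Mihailovs \cite{Mi}, for symplectic invariants in
characteristic zero, and of Elias \cite{El} and Bodish \cite{Bo}, for webs of
types $A$ and $C_2$. The bound for $Sz_\lam$ is a direct version of the string
parametrization, which Littelmann \cite{Li} related to symplectic patterns; see
\cite{CL} and \cite{Le} for similar triangular families. What we add is the
criterion, and the observation that these simple constructions suffice to
verify it over every field.

Section 2 fixes the two actions, and Section 3 contains the linear algebra. In
Section 4 we construct $Y_\lam$ and $z_\lam$. The two lower bounds occupy
Section 5, and Section 6 completes the proof.

\section{Tensor space and the two commuting actions}

This section records the actions, in the conventions of \cite{Hu}, and three of
their simplest properties. We write $V=V_K$. Formulae involving $q$ are read in
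$K$ by putting $q=\zeta$. All operators are written on the left.

A \emph{letter} is an integer $a$ with $1\leq a\leq 2m$, and $a':=2m+1-a$. Let
$\varepsilon_1,\dots,\varepsilon_m$ be the orthonormal basis of the weight
lattice $\Z^m$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$
for $i<m$, and $\alpha_m=2\varepsilon_m$. The module $V$ has a basis
$v_1,\dots,v_{2m}$, with weights $\wt a=\varepsilon_a$ and
$\wt a'=-\varepsilon_a$ for $a\leq m$. For a word $\bi=(i_1,\dots,i_n)$ put
$v_\bi=v_{i_1}\otimes\dots\otimes v_{i_n}$; its weight is $\sum_t\wt i_t$. Let
$P_\mu$ be the projection of $V^{\otimes n}$ onto the span of the $v_\bi$ of
weight $\mu$. Let $\langle\,,\rangle$ be the \emph{symmetric} bilinear form for
which the $v_\bi$ are orthonormal, and let $*$ denote the adjoint, that is, the
transpose of matrices.

Lusztig's form $\U_\A$ is generated by the divided powers
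$e_i^{(a)},f_i^{(a)}$ and by $k_i^{\pm1}$, and
$\U_K(\fsp_{2m})=\U_\A\otimes_\A K$. Put $q_i=q$ and $\widetilde k_i=k_i$ for
$i<m$, and $q_m=q^2$ and $\widetilde k_m=k_m^2$. On vectors of weight $\mu$, the
element $k_i$ acts by $q^{(\mu,\alpha_i^\vee)}$. On $V$, in terms of matrix
units,
$$
e_i=E_{i,i+1}-E_{(i+1)',i'}\quad(i<m),\qquad e_m=E_{m,m'},\qquad f_i=e_i^* .
$$
The action on tensor space is given by
$\Delta(e_i)=e_i\otimes1+\widetilde k_i\otimes e_i$ and
$\Delta(f_i)=1\otimes f_i+f_i\otimes\widetilde k_i^{-1}$. We have $e_i^2V=0$ and,
by \cite[3.1.5]{Lu2},
$\Delta(e_i^{(a)})=\sum_{b+c=a}q_i^{bc}e_i^{(b)}\widetilde k_i^{c}\otimes e_i^{(c)}$.
Therefore
\begin{equation}\label{divided}
e_i^{(a)}v_\bi=\sum_\bj(\text{a unit})\,v_\bj ,
\end{equation}
where $\bj$ runs over the words obtained from $\bi$ by choosing $a$ positions
whose letters lie in $\{i+1,i'\}$ and lowering each of these letters by one.

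For $a\leq m$ put $\kappa_a=q^{a-m-1}$ and $\kappa_{a'}=-\kappa_a^{-1}$. Define
a vector $\omega\in V^{\otimes2}$ and operators $\gamma,\beta$ on $V^{\otimes2}$
by
\begin{equation}\label{gamma}
\omega=\sum_{a=1}^{2m}\kappa_a\,v_a\otimes v_{a'},\qquad
\gamma x=-\langle\omega,x\rangle\,\omega,
\end{equation}
\begin{equation}\label{beta}
\begin{aligned}
\beta(v_a\otimes v_b)={}&q^{(\wt a,\wt b)}\,v_b\otimes v_a\\
&+(q-q^{-1})\Bigl(\delta_{a<b}\,v_a\otimes v_b
+\delta_{a',b}\sum_{c<b}\kappa_a\kappa_c\,v_c\otimes v_{c'}\Bigr).
\end{aligned}
\end{equation}
Here $\delta_{a<b}$ is $1$ if $a<b$ and $0$ otherwise. These are the operators
called $\gamma'$ and $\beta'$ in \cite[Section 3]{Hu}. Let $\beta_p,\gamma_p$
denote $\beta,\gamma$ acting in positions $p,p+1$. The representation
$\varphi_C$ sends the generators $T_p,E_p$ of the BMW algebra to
$\beta_p,\gamma_p$. All we need to know about it is that the $\beta_p$ satisfy
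the braid relations, and that $\beta_p$ and $\gamma_p$ commute with
$\U_K(\fsp_{2m})$ (\cite[10.2]{CP}, \cite[Section 4]{Ha}).

Let $S_n$ and $B_n$ be the images of $\psi_C$ and $\varphi_C$ in
$\End_K(V^{\otimes n})$. Thus $B_n$ is the unital subalgebra generated by the
$\beta_p$ and $\gamma_p$. We allow $n=0$, with $V^{\otimes0}=S_0=B_0=K$.

\begin{lem}\label{basic}
\begin{enumerate}
\item The operators $\beta_p,\gamma_p$ are self-adjoint, and both $B_n$ and
$S_n$ are stable under $*$.
\item Each $P_\mu$ belongs to $S_n$.
\item $u(\omega\otimes x)=\omega\otimes ux$ for all $u\in\U_K(\fsp_{2m})$ and
$x\in V^{\otimes n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The symmetry of $\gamma$ and $\beta$ is visible in (\ref{gamma}) and
(\ref{beta}), because $c<a'$ is equivalent to $a<c'$. For $S_n$ we may take
$K=\A$. On $V$ we have $q_i\widetilde k_if_i=f_i$, so on $V^{\otimes n}$
$$
e_i^*=\sum_{p=1}^n\widetilde k_i^{\otimes(p-1)}\otimes f_i\otimes1^{\otimes(n-p)}
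=q_i\widetilde k_if_i .
$$
Hence $(e_i^{(a)})^*=q_i^{a^2}\widetilde k_i^af_i^{(a)}$. Since $k_i^*=k_i$, this
equation and its transpose show that the adjoint of every generator is in $S_n$.

(2) (Compare \cite[Lemma 2.3]{Hu}.) For $c\in\Z$ and $t\geq0$, the algebra
$\U_\A$ contains an element $\qbin{K_i;c}{t}$ which acts in weight $\mu$ by the
Gaussian binomial coefficient $\qbin{(\mu,\alpha_i^\vee)+c}{t}$ in the variable
$q_i$ (\cite[\S4]{Lu1}). Two distinct weights take different values $a<b$ on
some $\alpha_i^\vee$. Then $\qbin{K_i;-a}{b-a}$ acts by $0$ on the first weight
space and by $1$ on the second, and subtracting it from $1$ reverses the roles.
A product of such elements acts as $P_\mu$.

(3) The line $K\omega=\image\gamma$ is a submodule of weight zero. It is
therefore killed by $e_i^{(a)}$ and $f_i^{(a)}$ for $a>0$, so it is the trivial
module.
\end{proof}

\section{A criterion for mutual centralizers}

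The two lemmas of this section are pure linear algebra. The first is the key to
the paper, and the second reduces the duality to the case of a field.

\begin{lem}\label{criterion}
Let $M$ be a finite dimensional vector space over a field $K$, with a
non-degenerate symmetric bilinear form $\langle\,,\rangle$. Let $S$ and $B$ be
unital subalgebras of $\End_K(M)$ which commute with each other and are stable
under taking adjoints. Suppose that self-adjoint elements $P_i\in S$, $Y_i\in B$
and vectors $z_i\in M$, for $1\leq i\leq r$, satisfy
\begin{enumerate}
\item[(a)] $Y_iP_j=0$ whenever $i<j$;
\item[(b)] $Y_iP_ix=\langle z_i,x\rangle z_i$ for all $x\in M$;
\item[(c)] $\sum_{i=1}^r\dim Sz_i\cdot\dim Bz_i\geq\dim M$.
\end{enumerate}
Then $S=\End_B(M)$ and $B=\End_S(M)$.
\end{lem}

\begin{proof}
The hypotheses are unchanged if we exchange $(S,P_i)$ with $(B,Y_i)$ and reverse
the order of the indices. So it is enough to prove that $S=\End_B(M)$. Put
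$$
N_i=\{x\in M\mid Y_jBx=0\text{ for all }j<i\},
$$
so that $M=N_1\supseteq N_2\supseteq\dots\supseteq N_{r+1}$.

\smallskip\noindent
{\it Step 1.} We show that $N_{r+1}=0$ and that $Y_iN_i\subseteq Sz_i$ for
every $i$.

Let $M_i$ be the $S$-submodule generated by $P_iM$. By (a), $M_i\subseteq N_i$.
Choose $b_1,\dots,b_h\in B$ such that $b_1z_i,\dots,b_hz_i$ is a basis of
$Bz_i$, and consider
$$
\theta:M\to M^{\oplus h},\qquad x\mapsto(Y_ib_1^*x,\dots,Y_ib_h^*x).
$$
This map is $S$-linear and kills $N_{i+1}$. By (b), the $p$th component of
$\theta(P_ix)$ is $\langle b_pz_i,x\rangle z_i$. The functionals
$\langle b_pz_i,-\rangle$ are linearly independent, so
$\theta(P_iM)=(Kz_i)^{\oplus h}$, and hence $\theta(M_i)=(Sz_i)^{\oplus h}$. Thus
$$
\dim N_i/N_{i+1}\ \geq\ \dim\,(M_i+N_{i+1})/N_{i+1}\ \geq\ \dim Sz_i\cdot\dim Bz_i .
$$
Sum over $i$ and compare with (c). We find that $N_{r+1}=0$ and that all these
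inequalities are equalities. In particular $N_i=M_i+N_{i+1}$, and so
$Y_iN_i=Y_iM_i\subseteq Sz_i$ by (b).

\smallskip\noindent
{\it Step 2.} Let $\phi\in\End_B(M)$ satisfy $\phi Y_j=0$ for all $j<i$. We find
$u\in S$ such that $(\phi-u)Y_j=0$ for all $j\leq i$.

Since $\phi$ commutes with $B$, we have $\phi M\subseteq N_i$. By Step 1, the
image of $\phi Y_i=Y_i\phi$ lies in $Sz_i$. The adjoint $\phi^*$ satisfies the
same assumptions as $\phi$, so the image of $(\phi Y_i)^*=Y_i\phi^*$ lies in
$Sz_i$ as well. Write $\phi Y_i=\sum_p\langle x_p,-\rangle\,s_pz_i$, where
$s_p\in S$ and the $s_pz_i$ form a basis of $Sz_i$. The vectors $x_p$ span the
image of the adjoint, so $x_p=t_pz_i$ for some $t_p\in S$. Put
$$
u=\sum_p s_pP_it_p^*\in S .
$$
Then $uY_i=\phi Y_i$ by (b), and $uY_j=0$ for $j<i$ by (a).

\smallskip
Now take any $\phi\in\End_B(M)$ and apply Step 2 for $i=1,\dots,r$ in turn. We
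obtain $u\in S$ with $(\phi-u)Y_j=0$ for all $j$. Then
$(\phi-u)M\subseteq N_{r+1}=0$, so $\phi\in S$.
\end{proof}

\begin{lem}\label{basechange}
Let $F_2\xrightarrow{\sigma}F_1\xrightarrow{\tau}F_0$ be a complex of free
$\A$-modules of finite rank. If it becomes exact over every field which is an
$\A$-algebra, then it becomes exact over every commutative $\A$-algebra.
\end{lem}

\begin{proof}
Over each field the ranks of $\sigma$ and $\tau$ add up to the rank of $F_1$,
and neither exceeds its value over $\Q(q)$. So both ranks are independent of the
field. A finitely generated module over a noetherian domain is projective if its
fibres have constant dimension. Hence $\Coker\sigma$ and $\Coker\tau$ are
projective, and $\image\tau$ is a direct summand of $F_0$. The kernel of the
surjection $\Coker\sigma\to\image\tau$ is torsion, by exactness over $\Q(q)$, so
it is zero. Thus $\Coker\sigma\to F_0$ is a split injection. It stays injective
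after any base change, and cokernels commute with base change.
\end{proof}

\section{Antisymmetrizers and the vectors $z_\lam$}

We now produce elements satisfying conditions (a) and (b) of Lemma
\ref{criterion}. {\it In this section and the next, $K$ is a field.}

For $w\in\BS_l$ let $\beta_w\in B_l$ be the product of the $\beta_p$ along a
reduced expression of $w$. For a word $\bi$ let $\asc(\bi)$ be the number of
pairs $s<t$ with $i_s<i_t$. For $0\leq l\leq m$ put
$$
A_l=\sum_{w\in\BS_l}(-\zeta)^{-\ell(w)}\beta_w\in B_l,\qquad
y_l=\sum_\bi(-\zeta)^{-\asc(\bi)}v_\bi\in V^{\otimes l},
$$
where $\bi$ runs over the rearrangements of $(l,\dots,2,1)$. In particular
$y_0=1$. As $\beta_w^*=\beta_{w^{-1}}$, the operator $A_l$ is self-adjoint.
Grouping its terms by cosets of $\{1,(p,p+1)\}$ gives
\begin{equation}\label{factor}
A_l\in B_l(1-\zeta^{-1}\beta_p)\,\cap\,(1-\zeta^{-1}\beta_p)B_l
\qquad(1\leq p<l).
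\end{equation}

\begin{lem}\label{column}
Let $1\leq l\leq m$, and let $\bi$ be a word of length $l$ in the letters
$1,\dots,m$.
\begin{enumerate}
\item If $\bi$ has a repeated letter, then $A_lv_\bi=0$. If $\bi$ is a
rearrangement of $(l,\dots,1)$, then $A_lv_\bi=\langle y_l,v_\bi\rangle y_l$.
\item There is $C_l\in B_l$ with $C_l(v_a\otimes y_{l-1})=\delta_{a,l}\,y_l$
for $1\leq a\leq l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b<a\leq m$. By (\ref{beta}), $\beta(v_a\otimes v_b)=v_b\otimes v_a$. So
$\beta_w$ merely permutes the factors of $v_l\otimes\dots\otimes v_1$, giving a
word with $\asc=\ell(w)$. Hence $A_l(v_l\otimes\dots\otimes v_1)=y_l$. Again by
(\ref{beta}), the operator $1-\zeta^{-1}\beta$ kills
$v_b\otimes v_a+\zeta^{-1}v_a\otimes v_b$, and it kills $v_c\otimes v_c$ for
every letter $c$. By (\ref{factor}), the first fact gives
$A_lv_\bi=(-\zeta)^{-\asc(\bi)}A_lv_\bj$, where $\bj$ is the weakly decreasing
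rearrangement of $\bi$. The second gives $A_lv_\bj=0$ if a letter is repeated.

(2) Using shortest coset representatives for $\BS_1\times\BS_{l-1}$ in $\BS_l$,
write $A_l=C_l(1\otimes A_{l-1})$ with $C_l\in B_l$. Then
$C_l(v_a\otimes y_{l-1})=A_l(v_a\otimes v_{l-1}\otimes\dots\otimes v_1)$, and
(1) applies.
\end{proof}

Let $\Lambda_n$ be the set of partitions $\lam$ with at most $m$ parts such that
$n-|\lam|$ is even and non-negative. We view them as weights. We order
$\Lambda_n$ totally: $\lam<\mu$ if $|\lam|<|\mu|$, or if the sizes agree and
$\lam$ is lexicographically smaller than $\mu$.

\begin{dfn}
Let $\lam\in\Lambda_n$ have column lengths $l_1\geq\dots\geq l_r$, and write
$n-|\lam|=2g$. We put
$$
\begin{aligned}
Y_\lam&=(-\gamma)^{\otimes g}\otimes A_{l_1}\otimes\dots\otimes A_{l_r}\in B_n,\\
z_\lam=z_{n,\lam}&=\omega^{\otimes g}\otimes y_{l_1}\otimes\dots\otimes y_{l_r}
\in V^{\otimes n}.
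\end{aligned}
$$
\end{dfn}

The operator $Y_\lam$ is self-adjoint, and the vector $z_\lam$ has weight
$\lam$. We call the set of positions occupied by $y_{l_t}$ the $t$th
\emph{block}.

\begin{lem}\label{rankone}
Let $\lam,\mu\in\Lambda_n$. Then $Y_\lam P_\mu=0$ if $\lam<\mu$, and
$Y_\lam P_\lam x=\langle z_\lam,x\rangle z_\lam$ for all $x\in V^{\otimes n}$.
\end{lem}

\begin{proof}
Since $z_\lam$ has weight $\lam$, both claims follow once we show that
\begin{equation}\label{Yv}
Y_\lam v_\bi=\langle z_\lam,v_\bi\rangle z_\lam
\end{equation}
for every word $\bi$ whose weight $\mu$ lies in $\Lambda_n$ and satisfies
$\mu\geq\lam$. Call $\bi$ \emph{special} if, for every $t$, its $t$th block is a
rearrangement of $(l_t,\dots,1)$. For special $\bi$, equation (\ref{Yv}) follows
from (\ref{gamma}) and Lemma \ref{column}(1). For other $\bi$ its right hand side
is zero. So we must show that $Y_\lam v_\bi\neq0$ forces $\bi$ to be special.

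Assume $Y_\lam v_\bi\neq0$. The first $2g$ letters then have total weight zero,
so the other $|\lam|$ letters have total weight $\mu$. As $|\mu|\geq|\lam|$,
these letters are all at most $m$, and $|\mu|=|\lam|$. By Lemma \ref{column}(1)
no block has a repeated letter. So, for $1\leq j\leq m$, the $t$th block has at
most $\min(j,l_t)$ letters which are $\leq j$, and
$$
\mu_1+\dots+\mu_j\leq\sum_t\min(j,l_t)=\lam_1+\dots+\lam_j .
$$
Since $\mu\geq\lam$, we get $\mu=\lam$, and each of these bounds is attained.
Taking $j=l_t$ shows that $\bi$ is special.
\end{proof}

\section{Two lower bounds}

Here we bound the dimensions of $B_nz_\lam$ and $S_nz_\lam$ from below by the
numbers of tableaux of two kinds.

\begin{dfn}
Let $\lam\in\Lambda_n$.
\begin{enumerate}
\item $\UD_n(\lam)$ is the set of up-down tableaux of shape $\lam$. These are
the sequences $\emptyset=\lam^{(0)},\lam^{(1)},\dots,\lam^{(n)}=\lam$ of
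partitions with at most $m$ parts, each obtained from the previous one by adding
or removing a box.
\item $\SpT(\lam)$ is the set of symplectic tableaux of shape $\lam$. These are
the fillings of the diagram of $\lam$ by letters which increase weakly along
rows and strictly down columns for the order
$$
m\prec m'\prec m-1\prec(m-1)'\prec\dots\prec1\prec1',
$$
and in which, for each $j\leq m$, the letters $j$ and $j'$ occur only in the
first $m-j+1$ rows.
\end{enumerate}
\end{dfn}

The tableaux in (2) are those of King \cite{Ki}, with $j$ renamed $m+1-j$.
Unless $\prec$ is written, letters are compared in the usual order.

\begin{lem}\label{boundB}
For every $\lam\in\Lambda_n$ we have $\dim B_nz_{n,\lam}\geq|\UD_n(\lam)|$.
\end{lem}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Put
$L=B_nz_{n,\lam}$, and filter $V^{\otimes n}$ by the subspaces
$F_j=\sum_{a\leq j}v_a\otimes V^{\otimes(n-1)}$. Call a letter $j$
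\emph{admissible} if $\mu:=\lam-\wt j$ lies in $\Lambda_{n-1}$. We claim that,
for admissible $j$,
\begin{equation}\label{lead}
L\ \text{ contains an element of }\ v_j\otimes z_{n-1,\mu}+F_{j-1}.
\end{equation}
The subalgebra $1\otimes B_{n-1}$ of $B_n$ preserves $L$ and every $F_j$. So
(\ref{lead}) implies that $(L\cap F_j)/(L\cap F_{j-1})$ contains a copy of
$B_{n-1}z_{n-1,\mu}$, and then by induction
$$
\dim L\geq\sum_{j\text{ admissible}}|\UD_{n-1}(\lam-\wt j)|=|\UD_n(\lam)| .
$$

To prove (\ref{lead}), note that every term of (\ref{beta}) after the first
begins with a letter smaller than $b$. Hence, for a weight vector
$x\in V^{\otimes p}$ and any letter $b$,
$$
\beta_1\beta_2\cdots\beta_p(x\otimes v_b)\in
\zeta^{(\wt x,\wt b)}\,v_b\otimes x+\sum_{c<b}v_c\otimes V^{\otimes p}.
$$
It therefore suffices to write $z_{n-1,\mu}=x\otimes y$, with $x$ a weight
vector, and to find in $L$ an element of the form
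\begin{equation}\label{middle}
x\otimes\Bigl(v_j\otimes y+\sum_{b<j}v_b\otimes w_b\Bigr)
\end{equation}
for some tensors $w_b$.

\smallskip\noindent
{\it Case 1.} $j=l\leq m$. Then $\mu$ arises from $\lam$ by shortening a column
of length $l$. So $z_{n,\lam}=x\otimes y_l\otimes\widetilde x$ and
$z_{n-1,\mu}=x\otimes y_{l-1}\otimes\widetilde x$ for some weight vectors
$x,\widetilde x$. By its definition, $y_l$ is $v_l\otimes y_{l-1}$ plus terms
with a smaller first letter. Thus $z_{n,\lam}$ itself has the form
(\ref{middle}).

\smallskip\noindent
{\it Case 2.} $j=l'$ with $l\leq m$. Then $\mu$ arises from $\lam$ by
lengthening a column of length $l-1$, and $|\lam|\leq n-2$. So
$$
z_{n,\lam}=\omega\otimes x\otimes y_{l-1}\otimes\widetilde x,\qquad
z_{n-1,\mu}=x\otimes y_l\otimes\widetilde x
$$
for some weight vectors $x,\widetilde x$. By (\ref{gamma}),
$\gamma_2(\omega\otimes v_a)=-\kappa_a\kappa_{a'}\,v_a\otimes\omega=v_a\otimes\omega$.
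Hence the $\gamma_p$ move $\omega$ to the right one place at a time, and $L$
contains
$$
x\otimes\omega\otimes y_{l-1}\otimes\widetilde x
=\sum_{a=1}^{2m}\kappa_{a'}\,x\otimes v_{a'}\otimes(v_a\otimes y_{l-1})\otimes\widetilde x .
$$
Apply the operator $C_l$ of Lemma \ref{column}(2) to the bracketed factors. The
terms with $a<l$ vanish. The term with $a=l$ becomes
$\kappa_j\,x\otimes v_j\otimes y_l\otimes\widetilde x$. The remaining terms have
$a'<j$. Dividing by $\kappa_j$ gives an element of the form (\ref{middle}).
\end{proof}

\begin{lem}\label{boundS}
For every $\lam\in\Lambda_n$ we have $\dim S_nz_\lam\geq|\SpT(\lam)|$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(3) we may assume that $|\lam|=n$. Let
$N=(S_nz_\lam)^\perp$. This is an $S_n$-submodule, by Lemma \ref{basic}(1), and
its codimension is $\dim S_nz_\lam$.

Consider tuples $\bI=(I_1,\dots,I_r)$ of sets of letters with $|I_t|=l_t$; we
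call the $I_t$ \emph{columns}. Let $v_\bI$ be the basis tensor whose $t$th block
lists $I_t$ in decreasing order. If $\bI_0$ is the tuple with columns
$\{1,\dots,l_t\}$, then $\langle z_\lam,v_{\bI_0}\rangle=1$, so
$v_{\bI_0}\notin N$. We identify a tableau $\ft\in\SpT(\lam)$ with its tuple of
columns, and prove that the $v_\ft$ are linearly independent modulo $N$.

\smallskip\noindent
{\it Step 1.} We compute the divided powers modulo $N$.

Suppose that positions $p,p+1$ lie in one block. By (\ref{factor}) and Lemma
\ref{column}(1), $z_\lam$ lies in the image of $1-\zeta^{-1}\beta_p$, and hence
so does all of $S_nz_\lam$. This operator is self-adjoint, and it kills $v_\bi$
if $i_p=i_{p+1}$. So every such $v_\bi$ lies in $N$.

An \emph{$i$-move} on a column $I$ replaces a letter $b\in I\cap\{i+1,i'\}$ by
$b-1$; it is allowed only if $b-1\notin I$. Let $a_i(\bI)$ be the total number
of allowed $i$-moves on the columns of $\bI$, and let $R_i\bI$ be the result of
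making them all. Allowed moves keep each block strictly decreasing. A term of
(\ref{divided}) which lowers $b$ in a column containing $b-1$ has two equal
adjacent letters in that block, because $b-1\notin\{i+1,i'\}$. Such a term lies
in $N$. Thus, modulo $N$,
\begin{equation}\label{greedy}
e_i^{(a)}v_\bI\equiv
\begin{cases}
(\text{a unit})\,v_{R_i\bI},&\text{if }a=a_i(\bI),\\
0,&\text{if }a>a_i(\bI).
\end{cases}
\end{equation}

\smallskip\noindent
{\it Step 2.} We give one sequence of operations $R_i$ which takes every
$\ft\in\SpT(\lam)$ to $\bI_0$.

For $1\leq j\leq m$ put $h=m-j+1$, and let \emph{round $j$} consist of the
$2h-1$ steps
$$
R_j,\ R_{j+1},\ \dots,\ R_{m-1},\ R_m,\ R_{m-1},\ \dots,\ R_{j+1},\ R_j .
$$
It involves only the letters of the interval $[j,j']$. Apply to $\ft$ the rounds
$m,m-1,\dots,1$, in this order. For a column $I$ of $\ft$ put
$$
d=\bigl|I\cap[j,j']\bigr|,\qquad c=\bigl|I\cap[j+1,j'-1]\bigr| .
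$$
As $\ft$ is symplectic, $d\leq h$ and $c\leq h-1$. We claim that after round $j$
the letters of this column in $[j,j']$ are $j,j+1,\dots,j+d-1$.

By descending induction on $j$, before round $j$ they are $j+1,\dots,j+c$,
together with whichever of $j,j'$ belong to $I$. Note that $j+c\leq m$. The
following moves are then made.
\begin{enumerate}
\item[(i)] If $j\notin I$, then at step $s$, for $s=1,\dots,c$, the letter $j+s$
drops to $j+s-1$. If $j\in I$, these letters cannot move.
\item[(ii)] If $j'\in I$, then this letter drops by one at each of the steps
$s=1,\dots,2h-d$, and stops at $j+d-1$.
\end{enumerate}
To see (ii), observe that the steps of the round are exactly those which make
the successive moves $j'\to j'-1\to\dots\to j$. During the first $h-1$ steps the
moving letter stays above $m$ and meets no other letter. By then (i) is over,
and the other letters form the initial segment $j,\dots,j+d-2$. Letters forming
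an initial segment of $[j,j']$ cannot move in this round, so no further moves
occur. This proves the claim. For $j=1$ it says that we arrive at $\bI_0$.

\smallskip\noindent
{\it Step 3.} Let $a_{j,s}$ be the number of moves made, in all columns
together, at step $s$ of round $j$. Call the sequence of these numbers, in the
order in which the steps are performed, the \emph{string} of $\ft$. We show that
the string determines $\ft$.

Put $a_{j,2h}=0$. The moves in (i) end at step $c<h$, and those in (ii) end at
step $2h-d\geq h$. Hence $a_{j,s}-a_{j,s+1}$ counts
$$
\begin{cases}
\text{the columns with $j\notin I$ and $c=s$},&\text{if }1\leq s<h,\\
\text{the columns with $j'\in I$ and $d=2h-s$},&\text{if }h\leq s<2h.
\end{cases}
$$
Let $\lam^j\supseteq\nu^j\supseteq\lam^{j+1}$ be the partitions filled by the
entries of $\ft$ which are $\preceq j'$, $\preceq j$ and $\prec j$ respectively.
The column of $I$ has length $d$ in $\lam^j$ and length $c$ in $\lam^{j+1}$. The
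second count tells us how many columns of $\lam^j$ of each length lose a box in
passing to $\nu^j$. The first tells us how many columns of $\nu^j$ of each
length $s<h$ keep all their boxes in passing to $\lam^{j+1}$; those of length
$h$ never do. A partition is determined by the multiset of its column lengths.
So, starting from $\lam^1=\lam$, the string determines
$\nu^1,\lam^2,\nu^2,\dots$ in turn, and hence $\ft$.

\smallskip\noindent
{\it Step 4.} Suppose that $\sum_\ft\xi_\ft v_\ft\in N$, with scalars $\xi_\ft$
not all zero. Among the tableaux with nonzero coefficient, let $\fs$ have the
lexicographically largest string. Apply successively the divided powers
$e_i^{(a)}$, with indices $i$ as in Step 2 and exponents $a$ given by the string
of $\fs$. By (\ref{greedy}) and Step 3, every other term falls into $N$ at the
first place where its string differs from that of $\fs$. By Step 2, the term
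$\xi_\fs v_\fs$ becomes a nonzero multiple of $v_{\bI_0}$ modulo $N$. This
contradicts $v_{\bI_0}\notin N$.
\end{proof}

For example, let $m=2$ and $\lam=(1,1)$. The operations are $R_2;R_1,R_2,R_1$,
and the five symplectic tableaux have the following strings:
$$
\begin{array}{c|c|c|c|c}
\{1,2\}&\{1,2'\}&\{1,1'\}&\{2,1'\}&\{2',1'\}\\ \hline
0;0,0,0&1;0,0,0&0;1,1,0&0;2,1,0&1;2,1,0
\end{array}
$$

\section{Proof of Theorems \ref{main1} and \ref{main2}}

It remains to count and to assemble the pieces. Berele's insertion algorithm
\cite{Be} is a bijection from the words of length $n$ in $2m$ letters to the
disjoint union of the sets $\SpT(\lam)\times\UD_n(\lam)$, $\lam\in\Lambda_n$.
Thus
\begin{equation}\label{count}
\sum_{\lam\in\Lambda_n}|\SpT(\lam)|\cdot|\UD_n(\lam)|=(2m)^n .
\end{equation}
This identity also follows from the character theory of $Sp_{2m}(\C)$. The
irreducible module of highest weight $\lam$ has dimension $|\SpT(\lam)|$
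(\cite{Ki}), and tensoring it with $\C^{2m}$ adds or removes one box in all
possible ways, keeping at most $m$ rows.

\medskip\noindent
{\bf Proof of Theorems \ref{main1} and \ref{main2}.}
Let $K$ be a field. We apply Lemma \ref{criterion} to $M=V^{\otimes n}$,
$S=S_n$ and $B=B_n$, with the elements $P_\lam,Y_\lam,z_\lam$ indexed by the
totally ordered set $\Lambda_n$. Lemma \ref{basic} gives the standing
assumptions, and Lemma \ref{rankone} gives (a) and (b). Lemmas \ref{boundB} and
\ref{boundS}, together with (\ref{count}), give (c). Hence $S_n$ and $B_n$ are
mutual centralizers, which proves both theorems over fields.

For the general case put $F=\End_\A(V_\A^{\otimes n})$. As $\A$ is noetherian,
the images of $\psi_C$ and $\varphi_C$ in $F$ have finite spanning sets
$s_1,\dots,s_g$ and $b_1,\dots,b_h$. For any commutative $\A$-algebra $K$, the
same elements span the images of $\psi_C$ and $\varphi_C$ in
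$F\otimes_\A K=\End_K(V_K^{\otimes n})$. Theorem \ref{main1} for $K$ therefore
says precisely that the complex
$$
\A^g\xrightarrow{\ \sigma\ }F\xrightarrow{\ \tau\ }F^h,\qquad
\sigma(\xi)=\sum_i\xi_is_i,\qquad\tau(\phi)=(\phi b_j-b_j\phi)_{j=1}^h,
$$
becomes exact over $K$. We have proved this for all fields, so it holds for all
$K$ by Lemma \ref{basechange}. Exchanging the $s_i$ with the $b_j$ gives Theorem
\ref{main2}. \qed

\end{document}
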